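# The Complexity of Approximate Cartesian Tree Matching with Edits

Claude

*Autonomous unpublished manuscript*

## Abstract

The Cartesian tree of a sequence records where its minima lie and is used to compare time series by shape. The *Cartesian tree edit distance* from $X$ to $Y$ is the least number of insertions, deletions, and substitutions that give $X$ the Cartesian tree of $Y$. Kim and Han [TCS 2025] find the fragments of a length-$n$ text within distance $k$ of a length-$m$ pattern in $O(n^3mk)$ time. Charalampopoulos, Ellert, and Mohamed [STACS 2026] gave faster algorithms for substitutions alone and named the edit distance as the next target.

We show that, for combinatorial algorithms, the Cartesian tree edit distance is a quartic problem. It can be computed in $O(n^4\log^2 n)$ time, and the combinatorial clique conjecture rules out $O(n^{4-\varepsilon})$ time. For unrestricted algorithms, the 3-OV conjecture rules out $O(n^{3-\varepsilon})$ time.

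We solve the matching problem in $O(nmk^2\log^2 k)$ time and in $O(nk^5\log^3 m)$ time. Under the clique conjecture, no combinatorial algorithm solves it in $O(nk^{3-\varepsilon})$ time, so the first bound is essentially optimal for $k=\Theta(m)$.

## 1 Introduction

When searching a time series, one often cares about the shape of a pattern more than about its values. Cartesian tree matching, introduced by Park et al. [13], is one way to formalise shape. The Cartesian tree $\mathsf{CT}(S)$ of a string $S$ has the leftmost minimum of $S$ at its root. The subtrees of the root are the Cartesian trees of the parts to its left and to its right. Two strings *CT-match*, written $X\approx Y$, if their Cartesian trees are equal. All exact CT-matches of a pattern in a text can be found in linear time [13].

**Approximate Cartesian tree matching.** A single outlier, missing sample, or spurious sample can destroy an exact match. Kim and Han [8] therefore considered the least number of insertions, deletions, and substitutions that turn $X$ into a string that CT-matches $Y$. We denote this number by $\mathsf{CEd}(X\leadsto Y)$. For a text of length $n$, a pattern of length $m$, and a threshold $k$, their matching algorithm takes $O(n^3mk)$ time. This is $O(n^5)$ when the three parameters are comparable. Auvray et al. [2] treat the case of one difference.

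If only substitutions are allowed, Kim and Han need $O(nmk)$ time. Charalampopoulos, Ellert, and Mohamed [5] obtained $O(n\sqrt m\,k^{2.5})$ time for $k\le m^{1/5}$ and $O(nk^5)$ time for larger $k$. They remarked that no conditional lower bound was known for their problem, and they left the edit distance for future work.

The ordinary edit distance takes quadratic time, and ordinary matching with $k$ edits takes $O(nk)$ time [9]. It is natural to ask whether the same bounds can be reached for Cartesian trees.

**Our contributions.** Under two standard conjectures, the answer is no. For combinatorial algorithms, we determine the exact exponent of the distance problem. The upper bound is as follows.

**Theorem 1.** *Given strings $X$ and $Y$ with $|Y|=m$ and an integer $k\ge1$, we can compute $\min\{k+1,\mathsf{CEd}(X\leadsto Y)\}$ in $O(mk^3\log^2k)$ time. In particular, for strings of length at most $n$, we can compute $\mathsf{CEd}(X\leadsto Y)$ in $O(n^4\log^2n)$ time.*

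We also study the matching problem.

> **Approximate CT-Matching with Edits**
>
> **Input:** A text $T$ of length $n$, a pattern $P$ of length $m$, and an integer $k$, where $1\le k\le m\le n$.
>
> **Output:** All fragments $T[i..j)$ with $\mathsf{CEd}(T[i..j)\leadsto P)\le k$, together with their distances.

Our lower bounds rest on two conjectures.

- The *combinatorial clique conjecture* [1] states that, for all fixed $c\ge3$ and $\varepsilon>0$, no combinatorial algorithm detects a $c$-clique in a $\nu$-vertex graph in $O(\nu^{c-\varepsilon})$ time. As usual, "combinatorial" is an informal term that excludes fast matrix multiplication.
- In *3-OV*, we are given three lists of $\nu$ vectors from $\{0,1\}^d$. We seek one vector from each list such that no coordinate is 1 in all three. The *3-OV conjecture* (see, e.g., [15]) rules out $\nu^{3-\varepsilon}d^{O(1)}$ time.

Refutations of SETH and of the clique hypothesis for unrestricted algorithms were announced in 2026; see the overview in [16]. We use neither hypothesis. To our knowledge, the two conjectures above remain open.

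**Theorem 2.** *Let $\varepsilon>0$.*

1. *Under the combinatorial clique conjecture, no combinatorial algorithm computes $\mathsf{CEd}$ in $O(n^{4-\varepsilon})$ time or solves Approximate CT-Matching with Edits in $O(nk^{3-\varepsilon})$ time.*
2. *Under the 3-OV conjecture, no algorithm computes $\mathsf{CEd}$ in $O(n^{3-\varepsilon})$ time or solves Approximate CT-Matching with Edits in $O(nk^{2-\varepsilon})$ time.*

**Theorem 3.** *Approximate CT-Matching with Edits can be solved in $O(nmk^2\log^2k)$ time, and also in $O(nk^5\log^3m)$ time.*

All our algorithms are deterministic and combinatorial. The first bound of Theorem 3 meets the lower bound when $k=m^{1-o(1)}$. The second is, up to logarithmic factors, at most the bound that [5] obtains for substitutions alone. For patterns much longer than $k$, we do not close the gap between $nk^3$ and $nk^5$.

**Technical overview.** A character that is left unedited bounds from below all unedited characters in its subtree. A subproblem therefore has four parameters: a node of $\mathsf{CT}(P)$, the two endpoints of a text fragment, and this bound. Following Kim and Han, we tabulate the best bound for each cost. We show that two such tables can be merged by a few binary searches per entry, whose number depends only on the smaller subtree.

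The clique reduction uses all four parameters. It selects four small cliques. Three are stored as offsets between text and pattern, and zigzag paths of the tree compare them in a cycle. The fourth is stored in the bound imposed by a common ancestor, so it can be read next to each of the other three. The main obstacle is that a gadget that reads the bound interrupts an offset. We pass the offset around it with a *link* that uses only three characters and barely raises the bound.

For long patterns, we follow the "few matches or almost periodicity" paradigm [3, 6], which [5] brought to Cartesian trees. We prove that two nearby occurrences force the pattern to have few periodic pieces and its tree to have few long edges. The tree then consists mostly of periodic paths, which we cross using precomputed distance tables.

**Other related work.** Subsequence CT-matching takes nearly quadratic time [12]. Tsujimoto et al. [14] proved quadratic lower bounds for this problem and for longest common subsequences under CT-matching. Encoding lists of small cliques in a string is an idea of Abboud, Backurs, and Vassilevska Williams [1]; see also [4]. Hu, Nogler, and Saha [7] reduce from four cliques to *dynamic* Dyck edit distance, where the updates supply the fourth clique. Charging a table merge to the smaller subtree is familiar from tree edit distance [10].

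## 2 Preliminaries

We write $[i,j]$ and $[i,j)$ for integer intervals, and $X[i..j]$ and $X[i..j)$ for the corresponding fragments of $X$. Characters are integers that fit in a machine word, and an edit may write any integer. Remark 7 covers real values. In running times, $\log x$ stands for $\log_2(x+2)$.

### 2.1 Cartesian Trees

We identify the nodes of $\mathsf{CT}(Y)$ with the positions of $Y$. Node $u$ is an ancestor of $v$ if and only if $Y[u]$ is the leftmost minimum of the fragment with endpoints $u$ and $v$. In that case, $\lambda(u,v)$ denotes the number of left edges on the path from $u$ to $v$. If a character smaller than both lies between two nodes, then neither is an ancestor of the other.

Let $\mathsf{PD}(Y)[x]=x-y$, where $y<x$ is the largest position with $Y[y]\le Y[x]$, and let $\mathsf{PD}(Y)[x]=0$ if there is no such $y$. A positive integer $p$ is a *period* of $Y$ if $p\ge|Y|$ or $Y[1..|Y|-p]\approx Y[p+1..|Y|]$. This is the CT-border-period of [5, 11].

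**Fact 4** ([13]).

1. *If $X\approx Y$, then $X[i..j]\approx Y[i..j]$ for all $i,j$.*
2. *$X\approx Y$ if and only if $\mathsf{PD}(X)=\mathsf{PD}(Y)$.*
3. *All CT-matches of a pattern in a text can be found in linear time. The failure function of a string, and hence the smallest period of each prefix, can be computed from left to right in linear time.*

### 2.2 Alignments

**Definition 5.** An *alignment* of $Y$ with $X$ is a set $A$ of pairs $(u,c)$, where $u$ is a position of $Y$ and $c$ is a position of $X$. The pairs must be strictly increasing in both coordinates and satisfy
$$X[c]+\lambda(u,u')\le X[c']\quad\text{whenever }(u,c),(u',c')\in A\text{ and }u\text{ is an ancestor of }u'.\tag{1}$$
Positions that occur in $A$ are *kept*. The pairs cut the remaining positions of the two strings into corresponding, possibly empty, *gaps*. Corresponding gaps of lengths $\alpha$ and $\beta$ cost $\max\{\alpha,\beta\}$, and the *cost* of $A$ is the total cost of its gaps.

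The *diagonal* of $(u,c)$ is $c-u$. With sentinel pairs $(0,0)$ and $(|Y|+1,|X|+1)$, we have
$$\mathrm{cost}(A)=(\text{number of unkept positions of }X)+(\text{total decrease of the diagonal along }A).\tag{2}$$

**Lemma 6.** *$\mathsf{CEd}(X\leadsto Y)$ is the least cost of an alignment of $Y$ with $X$.*

*Proof.* A string $Z$ of length $|Y|$ CT-matches $Y$ if and only if $Z[u]+\lambda(u,v)\le Z[v]$ whenever $u$ is an ancestor of $v$ in $\mathsf{CT}(Y)$. So if some edits turn $X$ into such a $Z$, the untouched characters form an alignment whose cost is at most the number of edits.

Conversely, given an alignment, set $Z[u]=X[c]$ for its pairs. For an unkept node $v$ with nearest kept ancestor $u$, set $Z[v]=Z[u]+\lambda(u,v)$. If $v$ has no kept ancestor, set $Z[v]=z+\lambda(\mathrm{root},v)$ for a fixed, sufficiently small $z$. Then $Z\approx Y$ by (1), and each gap can be rewritten at its cost. ∎

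Call a fragment of $Y$ *intact* if all its positions are kept on one diagonal. By the proof above and Fact 4, an intact fragment CT-matches the fragment that it is paired with. An alignment of $Y$ with $T[i..j)$ of cost at most $k$ has the following properties.

- **(A1)** Each of the two strings has at most $k$ unkept positions, and every pair $(u,c)$ satisfies $|c-u-(i-1)|\le k$.
- **(A2)** There are at most $k+1$ maximal intact fragments. Among any $k+1$ disjoint fragments of $Y$, at least one is intact.

**Remark 7.** If edits may write arbitrary reals, then (1) becomes $X[c]\le X[c']$, with strict inequality when $\lambda(u,u')>0$. Replacing each character of $X$ by $|Y|$ times its rank reduces this model to ours. The hard instances of Section 4 already have this form, so our results hold in both models, up to the time for sorting.

## 3 Computing the Cartesian Tree Edit Distance

Let the subtree of a node $v$ of $\mathsf{CT}(P)$ occupy $P[a_v..a_v+s_v)$. We treat a missing child as an empty subtree. The *floor* of an alignment $A$ of this subtree with $T[i..j)$ is
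$$\min\{T[c]-\lambda(v,u):(u,c)\in A\},$$
or $+\infty$ if $A$ is empty. Let $F_v(i,j,e)$ be the largest floor of such an alignment of cost at most $e$, or $-\infty$ if there is none. For an empty subtree, this value is $+\infty$ if $e\ge j-i$ and $-\infty$ otherwise.

Extending the text fragment by one character increases the cost of an alignment by at most one. Moreover, every cost lies between $|j-i-s_v|$ and $j-i+s_v$. This gives two properties.

- **(P1)** $F_v(i,j,e)\le\min\{F_v(i,j,e+1),\,F_v(i-1,j,e+1),\,F_v(i,j+1,e+1)\}$.
- **(P2)** $F_v(i,j,e)=-\infty$ for $e<|j-i-s_v|$, and $F_v(i,j,e)$ does not depend on $e$ for $e\ge j-i+s_v$.

Both properties persist if the maximum is taken only over alignments that contain a pair from a prescribed set. We use such *restricted* tables in Section 5.

Let $\ell$ and $r$ be the children of $v$, and define
$$L_v(i,c)=\min\{e:F_\ell(i,c,e)>T[c]\},\qquad R_v(c,j)=\min\{e:F_r(c+1,j,e)\ge T[c]\}.$$
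Node $v$ is either kept, inserted ($\delta=0$ below), or obtained by a substitution ($\delta=1$). Hence $F_v(i,j,e)$ is the larger of
$$\max\{T[c]: c\in[i,j),\ L_v(i,c)+R_v(c,j)\le e\}\tag{3}$$
and
$$\max\big\{\min\{F_\ell(i,c,e_1)-1,\ F_r(c+\delta,j,e_2)\}:\ \delta\in\{0,1\},\ c\in[i,j-\delta],\ e_1+e_2=e-1\big\}.\tag{4}$$

A *band* is an interval $I$ of $O(k)$ starting positions. A triple $(i,j,e)$ is *relevant* for $v$ and $I$ if
$$|j-i-s_v|\le e\le k-\mathrm{dist}(i-a_v+1,\,I).$$
Each node has $O(k^3)$ relevant triples.

**Lemma 8.** *Given the relevant entries of $F_\ell$ and $F_r$, we can compute those of $F_v$ in $O(k^3(1+\min\{s_\ell,s_r,k\})\log k)$ time. The same holds for evaluating (3) and (4) on restricted tables.*

*Proof.* Fix a relevant triple $(i,j,e)$. A *split* is a choice of $\delta$, $c$, $e_1$, and $e_2$ in (4) that satisfies
$$|c-i-s_\ell|\le e_1\quad\text{and}\quad|j-c-\delta-s_r|\le e_2.$$
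By (P2), all other choices yield $-\infty$. The left triple of a split is relevant because $a_\ell=a_v$ and $e_1\le e$. The right triple is relevant because
$$|(c+\delta-a_r)-(i-a_v)|\le e_1+1-\delta\le e-e_2.$$
In the same way, (3) needs only relevant entries.

To evaluate (3), we compute the $O(k^2)$ values of $L_v$ and $R_v$ in $O(k)$ time each. For each of the $O(k^2)$ pairs $(i,j)$, we try the $O(k)$ positions $c$, record $T[c]$ at cost $L_v(i,c)+R_v(c,j)$, and take prefix maxima over the costs.

To evaluate (4), fix $\delta$ and group the splits into *lines* on which $e_1-c$ is constant. On a line, $c$ ranges over an interval of at most $k+1$ values. By (P1), the left term is non-decreasing in $c$ and the right term is non-increasing. A binary search for their crossing point therefore finds the best split on the line in $O(\log k)$ time.

It remains to count the lines. Suppose that $s_\ell\le s_r$; the other case is symmetric. A line is identified by $\rho=e_1-(c-i)+s_\ell$, and $0\le\rho\le2e_1\le2k$. If $\rho>2s_\ell$, then $e_1>c-i+s_\ell$. In that case, moving a unit of cost from $e_1$ to $e_2$ preserves the left term by (P2) and does not decrease the right term by (P1). So it suffices to search the lines with $\rho\le2\min\{s_\ell,k\}$. ∎

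**Lemma 9.** *In a binary tree with $m$ nodes, the sum of $1+\min\{s_\ell,s_r,k\}$ over all nodes is $O(m\log k)$.*

*Proof.* The nodes whose subtrees have size at least $x$ form a tree with at most $m/x$ leaves. Hence at most $m/x$ nodes have two subtrees of size at least $x$. Sum over the powers of two $x\le k$. ∎

**Corollary 10.** *For one band, all relevant entries of all tables can be computed in $O(mk^3\log^2k)$ time.*

*Proof of Theorem 1.* Apply Corollary 10 with $T=X$, $P=Y$, and $I=\{1\}$. The distance is at most $e$ if and only if $F_{\mathrm{root}}(1,|X|+1,e)>-\infty$. For the second claim, take $k=n$. ∎

## 4 Conditional Lower Bounds

### 4.1 Slots and Wires

We first build a tool that forces parts of an alignment to share a diagonal. Fix integers $g\ge2$ and $N\ge1$.

A *slot* is a pair $(P_s,T_s)$ of non-empty strings, both indexed from 0, where $T_s$ may contain *blanks*. A *layout* is a sequence of slots, divided into groups of consecutive slots called *wires*. Let $\hat P$ and $\hat T$ be the concatenations of the strings $P_s$ and $T_s$, respectively. Of two equal characters, we regard the left one as smaller.

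A *pairing* is a set of pairs $(u,c)$ that is increasing in both coordinates and satisfies two conditions:

- each pair consists of a position of some $P_s$ and a non-blank position of $T_s$, for the same $s$;
- if one paired node is a proper ancestor of another in $\mathsf{CT}(\hat P)$, then its text character is smaller.

A pairing is *straight* if each wire has a *setting* $x\in[0,N)$ such that $c=u+gx$ for all pairs in its slots. We say that $u$ *faces* $u+gx$ under setting $x$.

**Lemma 11.** *Consider a layout with $O(1)$ slots and total length $O(gN)$. Let $\Gamma\le|\hat T|$ be an integer such that no pairing has more than $\Gamma$ pairs. In near-linear time, we can construct strings $X,Y$ and an integer $k\le|Y|\le|X|$, where $k$, $|X|$, and $|Y|$ are all $\Theta(gN)$, such that $\mathsf{CEd}(X\leadsto Y)\le k$ if and only if some straight pairing has $\Gamma$ pairs.*

*Proof.* Let $M$ exceed the absolute values of all characters. We add an *opening* slot at the start of each wire and a *closing* slot at its end. Both have the pattern string consisting of $g(N-1)+1$ copies of $M$. The opening text has $M$ at positions $g(N-1)+gz$, and the closing text has $M$ at positions $gz$, for $z\in[0,N)$. Their other positions are blank. Under setting $x$, the pattern faces $x+1$ copies of $M$ in the opening slot and $N-x$ copies in the closing slot.

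Number the slots $1,\dots,\sigma$ and the wires $1,\dots,\mu$. Let $\Lambda=\Theta(gN)$ bound $gN$ and the lengths of all slot strings, and set
$$R=(\mu+2)\Lambda,\qquad K=2\sigma(2R+1),\qquad B=120K.$$
We take $|Y|=\sigma B+B/4$ and $|X|=|Y|+(\mu+1)\Lambda$.

Initially, position $c$ of either string holds $-M$ if $c\le B/2$, and $M+B-\mathrm{dist}(c,B\mathbb Z)$ otherwise. We call the first part the *base*. The rest consists of monotone *arms* between consecutive multiples of $B/2$. We then make the following changes.

1. In $Y$, we write each $P_s$ starting at position $sB$.
2. In $X$, we blank the $K$ positions within distance $R$ of $B/2,B,3B/2,\dots,\sigma B$, and we call them *special*. Then we write each $T_s$ starting at position $sB+w\Lambda$, where $w$ is the wire of slot $s$. These positions are special.
3. We give blanks the value $-M-1$. Then we replace each character of $X$ by $|Y|$ times its rank, breaking ties by position.

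After the last step, (1) says precisely that proper ancestors receive smaller characters. We continue to refer to characters by their original values. Set $k=K-\Gamma-\mu(N+1)$, which lies in $[K/2,K]$.

($\Leftarrow$) Take a straight pairing of size $\Gamma$ with settings $x_w$. Add the $N+1$ facing pairs in the opening and closing slots of each wire. All pairs of wire $w$ lie on diagonal $w\Lambda+gx_w$.

We also keep every non-special position of $X$. We use diagonal 0 for the base and diagonal $(\mu+1)\Lambda$ for the last arm. Any other arm is adjacent to one slot, and we use the diagonal of that slot's wire. By the choice of $R$, each arm of $X$ is paired with positions of the same arm of $Y$ outside the slots. The diagonals never decrease, so the cost is $k$ by (2).

To check (1), note that both strings order the kept characters in four classes: the base, the original slots, the added slots, and the arms. Within the first class and within the third, all characters are equal, so ancestors lie to the left. Within the second class, ancestry is as in $\mathsf{CT}(\hat P)$, because only larger characters were inserted. Kept nodes on different arms are separated by a smaller character. Along a single arm, both strings are monotone in the same direction.

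($\Rightarrow$) Take an alignment of cost at most $k$. By (A1), all diagonals lie in $[-K,K]$, and any $K+1$ nodes include a kept one.

Some node in $[1,B/4]$ is kept, and its partner lies in the base. This node is an ancestor of every node that could be paired with a blank. Hence no blank is kept.

Suppose that a position of $T_s$ is paired with a node $u$ outside $P_s$. Then $u$ lies on an arm, within distance $2K$ of $sB$. The nodes of this arm at distance between $B/8$ and $B/5$ from $sB$ are ancestors of $u$. One of them is kept, and its partner lies on an arm of $X$, so it is larger than $M$. This contradicts (1). Thus the kept special positions respect the slots. Those in the original slots form a pairing, so there are at most $\Gamma$ of them.

Now consider a wire with $a$ kept text positions in its opening slot and $a'$ in its closing slot. Let $D$ be the total decrease of the diagonal between its first and last slot pairs. If $a,a'\ge1$, then, in slot coordinates, the last opening pair has $c-u\ge g(a-1)$ and the first closing pair has $c-u\le g(N-a')$. This gives $D\ge g(a+a'-N-1)$. Since $g\ge2$ and $a,a'\le N$, we obtain in all cases
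$$a+a'-D\le N+1,$$
with equality only if $a+a'=N+1$ and $D=0$.

By (2), the cost is at least $K-\Gamma-\mu(N+1)=k$, so all these bounds are tight. The pairing therefore has $\Gamma$ pairs. In each wire, every pair of the original slots satisfies $g(a-1)\le c-u\le g(N-a')=g(a-1)$. Hence the pairing is straight. ∎

### 4.2 The Reduction from Clique

**Lemma 12.** *For each fixed $b\ge1$, detecting a $4b$-clique in a $\nu$-vertex graph reduces, in $O(\nu^{b+1}\log\nu)$ time, to deciding whether $\mathsf{CEd}(X\leadsto Y)\le k$, where $k\le|Y|\le|X|=O(\nu^{b+1})$.*

*Proof.* Let $g=\nu$, and let the vertices be $[0,g)$. Let $\mathcal C_0,\dots,\mathcal C_3$ be four copies of the list of all $N\le\nu^b$ cliques of size $b$, indexed from 0.

For a clique $C$, let $\chi_C$ be its characteristic vector. Let $\eta_C$ be the characteristic vector of the vertices that are not adjacent to every vertex of $C$; these include the vertices of $C$. Then $C\cup C'$ is a $2b$-clique if and only if $\chi_C\cdot\eta_{C'}=0$. In this case we call $C$ and $C'$ *compatible*. We seek four pairwise compatible cliques, one from each list.

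*Gadgets.* Tests and links have a left and a right slot, marked by superscripts $\mathrm L$ and $\mathrm R$. The other gadgets have one slot. Unspecified text positions are blank, and $z$ ranges over $[0,N)$.

- **Test** of two lists. The left pattern is $0,2,\dots,2g-2$, and the right pattern is $2g-1,\dots,3,1$. For each $C$ in the first list, the left text has the block $(4j+2\chi_C[j])_{j=0}^{g-1}$. For each $C'$ in the second list, the right text has the reverse of the block $(4j+3-2\eta_{C'}[j])_{j=0}^{g-1}$.
- **Source.** The pattern consists of $(g+15)N$ zeros. The text has $gN$ blanks, followed by 15 copies of $6z$ for each $z$ in increasing order.
- **Sink.** This is like the source, but with 5 copies of $6z+5$ for each $z$.
- **Reader.** The pattern is a single zero. The text has $6z+4$ at position $gz$.
- **Link.** With $J=2gN$, the left pattern is $0,2,\dots,2J$, and the right pattern is $2J+1,\dots,3,1$. The left text has $6z+1$ and $6z+3$ at positions $g(N+z)$ and $g(N+z)+1$. The right text has $6z+2$ at position $g(2N-1-z)$.

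In the last four gadgets, we say that the characters $6z,\dots,6z+5$ have *level* $z$.

*Layout.* There are nine wires, which we identify with their settings. They appear in the following table, read row by row. The gadgets $\mathsf{Out}$, $\mathsf{Hub}_i$, and $\mathsf{Rim}_i$ are tests.

| $i$ | wire $x_i$ | wire $t_i$ | wire $y_i$ |
|---|---|---|---|
| 1 | $\mathsf{Out}^{\rm L},\mathsf{Src},\mathsf{Link}_1^{\rm L},\mathsf{Sink}_1,\mathsf{Hub}_1^{\rm L}$ | $\mathsf{Hub}_1^{\rm R},\mathsf{Read}_1$ | $\mathsf{Link}_1^{\rm R},\mathsf{Rim}_1^{\rm L}$ |
| 2 | $\mathsf{Rim}_1^{\rm R},\mathsf{Link}_2^{\rm L},\mathsf{Sink}_2,\mathsf{Hub}_2^{\rm L}$ | $\mathsf{Hub}_2^{\rm R},\mathsf{Read}_2$ | $\mathsf{Link}_2^{\rm R},\mathsf{Rim}_2^{\rm L}$ |
| 3 | $\mathsf{Rim}_2^{\rm R},\mathsf{Link}_3^{\rm L},\mathsf{Sink}_3,\mathsf{Hub}_3^{\rm L}$ | $\mathsf{Hub}_3^{\rm R},\mathsf{Read}_3$ | $\mathsf{Link}_3^{\rm R},\mathsf{Out}^{\rm R}$ |

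A test slot uses the list $\mathcal C_i$ on wire $x_i$, the list $\mathcal C_0$ on wire $t_i$, and the reversed list $\mathcal C_i$ on wire $y_i$. We add $10gN$ times the following *height* to all characters of a gadget.

| | $\mathsf{Out}$ | $\mathsf{Src}$ | $\mathsf{Link}_i$ | $\mathsf{Read}_i$ | $\mathsf{Sink}_i$ | $\mathsf{Hub}_i,\mathsf{Rim}_i$ |
|---|---|---|---|---|---|---|
| pattern | 0 | 1 | 2 | 3 | 4 | 5 |
| text | 0 | 1 | 1 | 1 | 1 | 5 |

Everything between the two slots of a test or link has greater pattern height. The nodes of such a gadget therefore lie on one downward path, in order of value. This has two consequences.

- **(T)** Under given settings, a test faces one clique from each of its lists. All its $2g$ nodes can be paired if and only if $2\chi_C[j]<3-2\eta_{C'}[j]$ for all $j$, that is, if and only if the two cliques are compatible.
- **(L)** Under settings $x$ and $y$, the three link characters of level $z$ face the nodes with values $2j$, $2j'+1$, and $2j+2$, where $j=g(N+z-x)$ and $j'=g(z+y+1)$. All three can be paired if and only if $j=j'$, that is, if and only if $y=N-1-x$.

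Moreover, every node of $\mathsf{Src}$ is an ancestor of all link, reader, and sink nodes. Every node of $\mathsf{Link}_i$ and $\mathsf{Read}_i$ is an ancestor of all nodes of $\mathsf{Sink}_i$.

*The size of a pairing.* Let $z_0$ be the highest paired level in $\mathsf{Src}$, or $-1$ if there is none. For $i\in\{1,2,3\}$, let $z_i$ be the lowest paired level in $\mathsf{Sink}_i$, or $N$ if there is none. By the ancestry above, $z_0\le z_i$, and all paired levels in $\mathsf{Link}_i$ and $\mathsf{Read}_i$ lie in $[z_0,z_i]$. These two gadgets together have four characters per level. Hence the number of pairs is at most
$$12g+\sum_{i=1}^3\big(5(z_0+1)+5(N-z_i)+4(z_i-z_0+1)\big)=\Gamma-\sum_{i=1}^3(z_i-z_0),$$
where $\Gamma=12g+15N+27$.

*Soundness.* Suppose that a straight pairing has $\Gamma$ pairs. Then $z_0,z_1,z_2,z_3$ all equal some $t\in[0,N)$. All test nodes are paired, and so are all link and reader characters of level $t$. The readers give $t_i=t$. By (L), we have $y_i=N-1-x_i$, so wires $x_i$ and $y_i$ select the same clique $\mathcal C_i[x_i]$. By (T), the six tests show that $\mathcal C_0[t]$, $\mathcal C_1[x_1]$, $\mathcal C_2[x_2]$, and $\mathcal C_3[x_3]$ are pairwise compatible.

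*Completeness.* Given four such cliques, set $t_i=t$ and $y_i=N-1-x_i$. Use the facing pairs of

- all test nodes,
- all source characters of level at most $t$,
- all link and reader characters of level $t$, and
- all sink characters of level at least $t$.

Every source and sink character faces a node under every setting, so there are $\Gamma$ pairs.

The chosen text characters increase with the pattern height of their gadget. This settles all ancestor pairs of different heights. Chosen nodes in different gadgets of equal height are separated by a smaller character. For two links, this is the first character of the later link, which is smaller than every chosen link node because $j\ge g$ in (L). In all other cases, a link slot lies between the two gadgets. Within a test or link, we apply (T) or (L). Within a source or sink, ancestors lie to the left and the text is non-decreasing. So the pairs form a straight pairing.

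Lemma 11 now completes the proof. ∎

### 4.3 The Reduction from 3-OV

**Lemma 13.** *3-OV reduces in near-linear time to deciding whether $\mathsf{CEd}(X\leadsto Y)\le k$, where $k\le|Y|\le|X|=O(\nu d)$.*

*Proof.* Let the lists be $\mathcal A$, $\mathcal B$, and $\mathcal W$, indexed from 0. Set $g=2d+2$ and $N=4\nu$. We use two wires with one slot each, called left and right. For $u\in[0,3\nu)$, let $w_u=\mathcal W[u\bmod\nu]$.

Both pattern strings have a node $(u,o)$ for each $u\in[0,3\nu)$ and $o\in[0,g)$. The left node has value $4(gu+o)$. The right node has value $4(gu+o)+2$, increased by 3 if $o=2j-1$ and $w_u[j]=0$ for some $j\in[1,d]$. The left pattern lists its nodes in increasing order, and the right pattern lists its nodes in decreasing order. So all nodes lie on one downward path, in order of value.

Both texts start with $3\nu g$ blanks, followed by blocks of length $g$.

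- For $a=\mathcal A[x]$, block $x$ on the left has 0 at offset 0 and $g\nu$ at offset $g-1$. For each $j\in[1,d]$, it has the *$j$-character* $2j\nu-x$ at offset $2j-1+a[j]$.
- For $b=\mathcal B[y]$, block $y$ on the right is the reverse of a block that has the $j$-character $(2j+1)\nu$ at offset $2j-b[j]$, for each $j\in[1,d]$.

Paired characters are non-decreasing on the left and strictly decreasing on the right. Each side therefore pairs at most one $j$-character for each $j$. Let $x$ be the last block with a paired 0, or $-1$ if there is none. Let $x'$ be the first block with a paired $g\nu$, or $\nu$ if there is none. Then $x\le x'$, so there are at most
$$(x+1)+(\nu-x')+2d\le\Gamma:=\nu+1+2d$$
pairs.

Suppose that a straight pairing attains $\Gamma$. Then $x=x'$, and all non-blank characters of left block $x$ are paired. They face the left nodes $(u,\cdot)$ for a single $u$. The paired right characters lie strictly between 0 and $g\nu$, so their nodes lie on the path between the left nodes $(u,0)$ and $(u,g-1)$. They are thus right nodes $(u,\cdot)$, which face a single block $y$.

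Let $a=\mathcal A[x]$ and $b=\mathcal B[y]$. For each $j$, the left $j$-character is smaller than the right one. Hence the left node $(u,2j-1+a[j])$ must precede the right node $(u,2j-b[j])$ on the path. This fails exactly when $a[j]=b[j]=w_u[j]=1$. So $(a,b,w_u)$ is a solution.

Conversely, take a solution $(\mathcal A[x],\mathcal B[y],w_u)$ with $u\in[\nu,2\nu)$. Use the settings $3\nu+x-u$ and $y+u+1$. Then every left block faces pattern nodes, and blocks $x$ and $y$ face the nodes $(u,\cdot)$. Pair the characters 0 in the left blocks up to $x$, the characters $g\nu$ in the left blocks from $x$ on, and the $j$-characters of blocks $x$ and $y$. These $\Gamma$ characters increase along the path, so they form a straight pairing. Now apply Lemma 11. ∎

### 4.4 Wrap-Up

*Proof of Theorem 2.* We may assume that $\varepsilon<1$. On the instances above, an $O(nk^{3-\varepsilon})$-time matching algorithm decides whether $\mathsf{CEd}(X\leadsto Y)\le k$ in $O(n^{4-\varepsilon})$ time. By Lemma 12, an $O(n^{4-\varepsilon})$-time algorithm detects $4b$-cliques in $O(\nu^{(b+1)(4-\varepsilon)})$ time. This is $O(\nu^{4b-1})$ for $b\ge5/\varepsilon$. The second part follows in the same way from Lemma 13. ∎

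The clique bound also holds for long texts, because $Y$ and $k$ can be chosen to depend only on $g$ and $N$. Fix $\theta\in(0,1]$ and cut each list into sublists of $N^\theta$ cliques. Concatenate the strings $X$ for all choices of four sublists. Then $m,k=\Theta(gN^\theta)$ and $n=\Theta(kN^{4-4\theta})$. A running time of $O(nk^{3-\varepsilon})$ becomes $O(g^4N^{4-\theta\varepsilon})$, which again violates the conjecture for large $b$.

## 5 Approximate CT-Matching with Edits

An *occurrence* of a string $S$ is a fragment of $T$ whose distance to $S$ is at most $k$. We partition the starting positions into $O(n/k)$ bands of $k$ positions each. Applying Corollary 10 to every band gives the first bound of Theorem 3. The rest of this section proves the second bound.

### 5.1 Cartesian Periodicity

By Fact 4, a period $p$ of $Z$ is a period of all its fragments. Moreover, two equal-length fragments of $Z$ CT-match if their starting positions differ by a multiple of $p$. The first part of the next lemma is from [5].

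**Lemma 14.** *Let $p$ be the smallest period of $Z$, and let $|Z|\ge4p$.*

1. *The leftmost minimum of $Z$ lies among its first $p$ or its last $p$ positions.*
2. *No fragment of $Z$ of length at least $4p$ has a period smaller than $p$.*

*Proof.* If the first claim failed, then $Z[1..|Z|-p]$ and $Z[p+1..|Z|]$ would have their roots at different positions.

For the second claim, we first show that $\mathsf{PD}(U)[x]\le p$ for every string $U$ with period $p$. Otherwise, let $y=x-\mathsf{PD}(U)[x]<x-p$. The fragments $U[y..x-p]$ and $U[y+p..x]$ CT-match and have length at least two. But the first has its root at its first position, and the second has its root at its last position, a contradiction.

Thus $\mathsf{PD}(U)[x]$ is determined by the Cartesian tree of $U[\max\{1,x-p\}..x]$. Shifting by a multiple of $p$ moves this window into $U[1..2p]$. By Fact 4, two equal-length strings with period $p$ therefore CT-match whenever their prefixes of length $2p$ do.

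Now suppose that a fragment of length $4p$ has a period $p'<p$. It contains a shift of $Z[1..3p]$ by a multiple of $p$, so $Z[1..3p]$ has period $p'$ as well. Hence $Z[1..|Z|-p']$ and $Z[p'+1..|Z|]$ have CT-matching prefixes of length $2p$. Both strings have period $p$, so they CT-match. This contradicts the minimality of $p$. ∎

### 5.2 Analysing the Pattern

Fix a scale $q\ge4k$. An edge of $\mathsf{CT}(S)$ is *long* if its endpoints are more than $q$ apart. A *piece* is a fragment that has a period of at most $q$. Let $\kappa_q(S)$ be the number of long edges plus the least number of pieces that partition $S$.

The value $\kappa_q(S)$ is non-increasing in $q$. Appending a character to $S$ increases it by at most three, since this creates at most two edges and one piece. The greedy partition into pieces is optimal. So Fact 4 and the usual online construction of $\mathsf{CT}(P)$ give $\kappa_q$ for all prefixes of $P$ in $O(m)$ time.

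**Lemma 15.** *If $S$ has occurrences $T[i..j)$ and $T[i'..j')$ with $2k<i'-i\le q-2k$, then $\kappa_q(S)\le16k$.*

*Proof.* Let $A$ and $A'$ be the two alignments, viewed as partial maps from nodes to text positions. By (A1), whenever $A(u)$ and $A'(v)$ are defined,
$$v-u<A'(v)-A(u)\le v-u+q.\tag{5}$$

*Long edges.* Let $u<v$ be the endpoints of a long edge. Every node strictly between them is a descendant of $u$ and lies in the left subtree of $v$. Suppose that $u$ and $v$ are kept by both alignments. Then (5) gives
$$A(u)<A'(u)<A(v)<A'(v).$$
If $A$ keeps the text position $A'(u)$, its partner lies between $u$ and $v$, so $T[A(v)]<T[A'(u)]$. If $A'$ keeps the text position $A(v)$, then similarly $T[A'(u)]\le T[A(v)]$. These inequalities cannot both hold.

Each long edge can therefore be charged to an unkept position. There are at most $2k$ unkept nodes, and each has at most three edges. There are at most $2k$ unkept text positions, and each is charged at most twice. Hence there are at most $10k$ long edges.

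*Pieces.* Intersect the text sides of the maximal intact fragments of $A$ with those of $A'$. By (A2), this gives at most $2k+1$ fragments of $T$. Each of them CT-matches a fragment of $S$ under $A'$ and another fragment of $S$ under $A$. By (5), the latter is the former shifted to the right by some $p\in[1,q]$. So the former is a piece.

These pieces cover all nodes except the following:

- at most $k$ nodes that $A'$ does not keep;
- at most $k$ nodes whose partner under $A'$ is an unkept position of $T[i..j)$ under $A$;
- nodes $v$ with $A'(v)\ge j$.

Since $j\ge i+|S|-k$, (A1) shows that nodes of the last kind lie among the last $q$ positions of $S$, which form one piece. Hence $4k+2\le6k$ pieces suffice. ∎

Let $W=5k+5$. A *right run* is a fragment $S[c_0..c_h]$ with a period $p\le q$, where $c_a=c_0+ap$ and $h\ge4W$, that has two further properties:

- the nodes $c_0,\dots,c_h$ lie on a downward path of right edges in $\mathsf{CT}(S)$;
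- $S[c_0..c_4]$ has no period smaller than $p$.

Its *interior* is $[c_W,c_{h-W}]$. A *left run* is the mirror image, with $c_a=c_0-ap$ and left edges.

**Lemma 16.** *If $\kappa_q(S)=O(k)$, then in $O(|S|)$ time we can find $O(k)$ disjoint runs such that only $O(k^2q)$ positions of $S$ lie outside their interiors.*

*Proof.* Consider a piece $Z$ of the greedy partition with $|Z|\ge4q$. Let $p$ be its smallest period, and let $c_0$ be the position of its leftmost minimum. By Lemma 14, we may assume that $c_0$ is among the first $p$ positions of $Z$. The other case is symmetric and yields left runs.

Put $c_a=c_0+ap$. By periodicity, $S[c_a]$ is the leftmost minimum of the suffix of $Z$ that starts at $c_a$. In particular, $c_{a+1}$ is a descendant of $c_a$.

Call the block $[c_a,c_{a+1})$ *clean* if $c_{a+1}+q$ lies in $Z$ and no long edge has an endpoint in the block. For a clean block, walk down from $c_a$ towards $c_{a+1}$. From a node in the block, we move to its right child, which lies in $Z$. This child cannot lie to the right of $c_{a+1}$, since it would then be smaller than $S[c_{a+1}]$. So the walk uses only right edges.

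By Lemma 14, each maximal sequence of at least $4W$ clean blocks gives a run. Overall, there are $O(k)$ pieces and $O(k)$ blocks touched by long edges. Hence there are $O(k)$ maximal sequences of clean blocks, and they cover all but $O(kq)$ positions. Each sequence has $O(Wq)$ positions outside an interior. ∎

### 5.3 The Periodic Case

We describe how to cross a right run. Left runs are symmetric, with $L_v$ in place of $R_v$.

Let $\mathsf{Occ}$ be the set of positions of $T$ at which an exact CT-match of $S[c_0..c_4]$ starts. Two such positions at distance $p'<p$ would make $p'$ a period of $S[c_0..c_4]$. Hence $|\mathsf{Occ}|=O(n/p)$. An *anchor* is a pair $(c_a,x)$ with $x\in\mathsf{Occ}$. We use two observations.

- **(R1)** Suppose that an alignment of cost at most $k$ covers $S[c_a..c_{a+W-1}]$. Then it contains an anchor $(c_b,x)$ with $b\in[a,a+W)$. Indeed, this fragment contains $k+1$ disjoint copies of $S[c_0..c_4]$, up to CT-matching, and one of them is intact by (A2).
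- **(R2)** Within the subtree of $c_0$, every node to the right of $c_b$ is a descendant of $c_b$. So every downward path between nodes on opposite sides of $c_b$ passes through $c_b$. An alignment containing $(c_b,y)$ thus splits into two alignments that share only this pair. Conversely, any two such alignments can be glued. The costs add up.

For $x,y\in\mathsf{Occ}$, let $d_a(x,y)$ be the least cost of an alignment of $S[c_0..c_a]$ with $T[x..y]$ that contains $(c_0,x)$ and $(c_a,y)$. We treat values above $k$ as $\infty$. A finite value requires $|y-x-ap|\le k$.

**Lemma 17.** *The tables $d_a$ for all $a\in[h-2W,h]$ can be computed in $O(nk^4\log^2m)$ time.*

*Proof.* We first handle all $a\le4W$. For each $y\in\mathsf{Occ}$, apply Corollary 10 to the pattern $S[c_0..c_{4W}]$ and the band of positions within distance $k$ of $y-4Wp$. Restrict the tables on the rightmost path to alignments that contain $(c_{4W},y)$. That is, at the last node use only (3), with $c=y$. By periodicity,
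$$d_a(x,y)=R_{c_{4W-a}}(x,y+1)\qquad\text{for all }a\in[1,4W],$$
and the entries needed are relevant. The total time is $O((n/p)\cdot Wp\cdot k^3\log^2k)=O(nk^4\log^2k)$.

For $a>4W$, (R1), (R2), and periodicity give
$$d_a(x,z)=\min\big\{d_b(x,y)+d_{a-b}(y,z):\ \lfloor a/2\rfloor\le b<\lfloor a/2\rfloor+W,\ y\in\mathsf{Occ}\big\}.$$
One table has $O(nk)$ entries, and each takes $O(k^2)$ time. Both $b$ and $a-b$ are within $W$ of $a/2$. By induction, all indices needed at recursion depth $\tau$ are within $2W$ of $h/2^\tau$. So we compute $O(k\log m)$ tables in total. ∎

**Lemma 18.** *Given the runs from Lemma 16 and their tables from Lemma 17, we can find all occurrences of $S$ that start in a given band, with their distances, in $O(k^5q\log^2k)$ time.*

*Proof.* We apply Lemma 8 from the bottom up and omit all interior nodes. Consider a right run. The only processed node with a child in its interior is the parent of $c_W$.

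For a node $v$ on the path from $c_0$ to $c_W$, let $F_v^*$ be the table restricted to alignments that contain an anchor $(c_a,x)$ with $a<W$. All entries of $F^*_{c_W}$ are $-\infty$. By (R1), $F^*_{c_0}$ agrees with $F_{c_0}$ for costs up to $k$. It therefore suffices to compute the restricted tables along this path.

The table $F_v^*$ is obtained from $F_\ell$ and $F_r^*$ by (3) and (4), with one exception. If $v=c_a$ is paired with some $x\in\mathsf{Occ}$, then this pair is itself an anchor, and (3) needs the unrestricted value $R_{c_a}(x,j)$. By (R1) and (R2), whenever this value is at most $k$,
$$R_{c_a}(x,j)=\min\big\{d_{b-a}(x,y)+R_{c_b}(y,j):\ h-W<b\le h,\ y\in\mathsf{Occ}\big\}.$$
The nodes $c_b$ have already been processed. The diagonal changes by at most $d_{b-a}(x,y)$ between the two anchors. So if the value on the left corresponds to a relevant triple, then so does the minimising value on the right.

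Each of $a$, $x$, $j$, $b$, and $y$ has $O(k)$ possible values. These formulas thus take $O(k^5)$ time per run and $O(k^6)\subseteq O(k^5q)$ time in total.

To bound the applications of Lemma 8, shrink each run by making the right subtree of $c_{h-W}$ the right subtree of $c_W$, and symmetrically for left runs. The resulting binary tree has $O(k^2q)$ nodes. Every subtree that lost nodes still has more than $k$ nodes, so $\min\{s_\ell,s_r,k\}$ is unchanged at each processed node. Lemmas 8 and 9 give $O(k^2q\cdot k^3\log^2k)$ time. ∎

### 5.4 Wrap-Up

*Proof of Theorem 3.* It remains to prove the second bound. For $q=4k,8k,16k,\dots$, let $S_q$ be the shortest prefix of $P$ with $\kappa_q(S_q)>16k$, or $P$ itself if there is no such prefix. Then $\kappa_q(S_q)\le16k+3$. We compute the occurrences of $S_q$ in rounds and stop once $S_q=P$. This happens at the latest when $q\ge m$.

In the first round, we process all $O(n/k)=O(n/q)$ bands.

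In a later round, $S_{q/2}$ is a prefix of $S_q$, because $\kappa_q\le\kappa_{q/2}$. By Fact 4, every starting position of an occurrence of $S_q$ is also a starting position of an occurrence of $S_{q/2}$. So we process only the bands in which the previous round found an occurrence. Since $\kappa_{q/2}(S_{q/2})>16k$, Lemma 15 shows that any two of these starting positions at distance at most $q/4$ are at distance at most $2k$. They therefore occupy $O(n/q)$ bands.

In each round, Lemma 16 gives $O(k)$ runs, and Lemma 17 computes their tables in $O(nk^5\log^2m)$ total time. Lemma 18 processes the bands in $O((n/q)\cdot k^5q\log^2k)$ time. There are $O(\log m)$ rounds, so the total time is $O(nk^5\log^3m)$. ∎

## 6 Conclusions and Open Problems

Under the combinatorial clique conjecture, the Cartesian tree edit distance has combinatorial exponent exactly 4, and matching with $k$ edits requires $nk^{3-o(1)}$ combinatorial time. Two gaps remain.

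First, for long patterns, our matching bounds differ by a factor of about $k^2$. One factor of $k$ comes from the $k$ periods that we process at each end of a run. We do not know whether $nk^3\log^{O(1)}m$ time is achievable for all $m$.

Second, for unrestricted algorithms, the exponent of the distance problem lies between 3 and 4 under the 3-OV conjecture. It would be interesting to know whether fast matrix multiplication breaks the quartic bound, as it breaks the cubic bound for unweighted tree edit distance [10].

## References

1. A. Abboud, A. Backurs, and V. Vassilevska Williams. If the current clique algorithms are optimal, so is Valiant's parser. *SIAM J. Comput.* 47(6), 2018.
2. B. Auvray, J. David, S. Ghazawi, R. Groult, G. M. Landau, and T. Lecroq. Approximate Cartesian tree matching with one difference. arXiv:2505.09236, 2025.
3. K. Bringmann, M. Künnemann, and P. Wellnitz. Few matches or almost periodicity: Faster pattern matching with mismatches in compressed texts. *SODA*, 2019.
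4. Y.-J. Chang. Hardness of RNA folding problem with four symbols. arXiv:1511.04731, 2015.
5. P. Charalampopoulos, J. Ellert, and M. Mohamed. Approximate Cartesian tree matching with substitutions. *STACS*, 2026. arXiv:2602.08570.
6. P. Charalampopoulos, T. Kociumaka, and P. Wellnitz. Faster approximate pattern matching: A unified approach. *FOCS*, 2020.
7. B. Hu, J. Nogler, and B. Saha. Hardness of dynamic tree edit distance and friends. arXiv:2511.09842, 2025.
8. S. Kim and Y.-S. Han. Approximate Cartesian tree pattern matching. *Theor. Comput. Sci.*, 2025.
9. G. M. Landau and U. Vishkin. Fast parallel and serial approximate string matching. *J. Algorithms* 10(2), 1989.
10. X. Mao. Breaking the cubic barrier for (unweighted) tree edit distance. *FOCS*, 2021.
11. Y. Matsuoka, T. Aoki, S. Inenaga, H. Bannai, and M. Takeda. Generalized pattern matching and periodicity under substring consistent equivalence relations. *Theor. Comput. Sci.* 656, 2016.
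12. T. Oizumi, T. Kai, T. Mieno, S. Inenaga, and H. Arimura. Cartesian tree subsequence matching. *CPM*, 2022.
13. S. G. Park, M. Bataa, A. Amir, G. M. Landau, and K. Park. Finding patterns and periods in Cartesian tree matching. *Theor. Comput. Sci.* 845, 2020.
14. T. Tsujimoto, Y. Yonemoto, H. Shibata, T. Mieno, Y. Nakashima, and S. Inenaga. Subsequence matching and LCS under Cartesian-tree equivalence. arXiv:2402.19146, 2024.
15. *The fine-grained complexity of bounded-variable first-order queries revisited.* arXiv:2612.20017, 2026.
16. *Rectangular k-wise matrix multiplication, triangle listing, and unified fine-grained refutations.* arXiv:2612.27091, 2026.
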